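\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\d}{\partial}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\DeclareMathOperator{\rk}{rk}
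\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\cend}{Cend}
\DeclareMathOperator{\gc}{gc}
\DeclareMathOperator{\vir}{Vir}

\begin{document}

\title{On graded Lie conformal algebras of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple finitely generated $\ZZ$-graded Lie conformal algebras whose homogeneous components have bounded rank. Those that are not current algebras are conformal algebras of vector fields on a surface.
\end{abstract}

\maketitle

\section*{Introduction}

A Lie conformal algebra records the commutation relations of a family of local fields \cite{K1}. The simple ones of finite rank were determined in \cite{DK}, and Kac posed the problem of classifying the simple conformal algebras of finite growth \cite{K2}.

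\begin{definition}
A \emph{Lie conformal algebra} is a $\kk[\d]$-module $L$ with a bilinear map $L\times L\to L[\la]$, written $a_\la b=\sum_{n\geq0}\frac{\la^n}{n!}a_{(n)}b$, such that
\begin{enumerate}
\item $(\d a)_\la=-\la a_\la$ and $a_\la\d=(\d+\la)a_\la$;
\item $a_\la b=-b_{-\la-\d}\,a$;
\item $[a_\la,b_\mu]=(a_\la b)_{\la+\mu}$.
\end{enumerate}
A \emph{grading} is a decomposition $L=\bigoplus_{j\in\ZZ}L_j$ into $\kk[\d]$-submodules with $(L_i)_\la L_j\subset L_{i+j}[\la]$. It is \emph{bounded} if the $L_j$ are finite and their ranks are bounded.
\end{definition}

Throughout, $\kk$ is algebraically closed of characteristic zero, and ``finite'' means finitely generated over $\kk[\d]$. A simple algebra is non-abelian and has no non-zero proper ideals.

For associative conformal algebras the case of linear growth is understood. Retakh treated the unital algebras \cite{Re1,Re2}, and Kolesnikov all simple finitely generated ones \cite{Ko2}. These proofs rest on the structure theory of associative algebras of linear growth. For ordinary Lie algebras the corresponding result is Mathieu's theorem \cite{M1}, which concerns graded algebras with components of bounded dimension. Its conformal counterpart is the classification of simple algebras with a bounded grading. This has been carried out when all ranks are at most one: under extra hypotheses in \cite{SY,Xu}, and in general in \cite{XYL}. We solve the problem for an arbitrary bound. The algebras below are defined in Section~\ref{sub.ex}.

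\begin{theorem}\label{main}
Let $L$ be a simple finitely generated Lie conformal algebra with a bounded grading. Then $L$ is isomorphic to one of the following:
\begin{itemize}
\item a current algebra $\cur\h$, where $\h$ is a simple finite-dimensional Lie algebra, $\Der\kk[x,x^{-1}]$, or $\Der\kk[x]$;
\item the Virasoro algebra $\vir$, or $\vir(s)$ with $s\neq0$;
\item a Hamiltonian algebra $H'(\beta,s)$ or $H^+(s)$, where $\beta,s\in\kk$;
\item one of the algebras $W$, $W^+$ of all vector fields on $\kk^\times\times\kk$ or $\kk^2$.
\end{itemize}
All these algebras are simple.
\end{theorem}

Nothing is assumed about $L_0$; in particular $L$ need not contain a Virasoro element. It is shown in \cite{XYL} that a simple algebra with a bounded grading is automatically finitely generated. We do not use this. The theorem says nothing about algebras of linear growth that admit no bounded grading, such as $\gc_n$.

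The first section contains the examples, a lemma on products of fields, and the results we quote. In the second section we prove that an infinite non-current $L$ embeds into $W$ (Theorem~\ref{embed}). The main step is to show that the adjoint fields of $L$ are local with respect to composition, so that they generate an associative conformal algebra. The third section finds the simple graded subalgebras of $W$ and completes the proof.

Several ideas have precedents. Repeated commutators are used in \cite{BS,PS2} to show that non-zero ideals in enveloping algebras of loop algebras are large, and Proposition~\ref{finmarks} is of this kind. The element $\tau$ of Section~\ref{sub.emb} is the analogue of the support of a local function in \cite{PS1}. The count in Proposition~\ref{nonnil} is in the spirit of Levi's study of the differential ideal generated by a power \cite{Le}.

\section{Preliminaries}

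\subsection{Basic examples}\label{sub.ex}

\begin{example}
For a Lie algebra $\h$, the \emph{current algebra} is $\cur\h=\kk[\d]\otimes\h$, with $a_\la b=[a,b]$ for $a,b\in\h$. The \emph{Virasoro algebra} is $\vir=\kk[\d]T$, with $T_\la T=(\d+2\la)T$.
\end{example}

\begin{example}
The algebra $W$ has a $\kk[\d]$-basis $G_i,T_i$ ($i\in\ZZ$), where $G_i$ and $T_i$ have degree $i$, and
\begin{gather*}
(G_i)_\la G_j=(j-i)G_{i+j},\qquad (T_i)_\la T_j=(\d+2\la)T_{i+j},\\
(T_i)_\la G_j=(\d+\la)G_{i+j}-iT_{i+j}.
\end{gather*}
Its subalgebra $W^+$ is spanned over $\kk[\d]$ by the $G_i$, $i\geq-1$, and the $T_i$, $i\geq0$. Both algebras are perfect.

We represent $p(-\d)G_i-q(-\d)T_i$ by the vector $v(\nu)=(p(\nu),q(\nu))$. Let $a\in W_i$ and $b\in W_j$ have vectors $v$ and $v'$, and put $\gamma=(i,\la)$, $\gamma'=(j,\mu)$. Then the vector of $a_\la b$, evaluated at $\nu=\la+\mu$, is
\begin{equation}\label{eq.W}
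\pair{\gamma'}{v(\la)}\,v'(\mu)-\pair{\gamma}{v'(\mu)}\,v(\la),
\end{equation}
where $\pair\cdot\cdot$ is the standard pairing. This is the bracket of the vector fields $x^ie^{\la t}(p\,x\d_x+q\,\d_t)$. The substitution $x\mapsto x^{-1}$ gives an automorphism of $W$ that reverses the grading.
\end{example}

\begin{example}\label{ex.sub}
The elements $\ell_i=T_i-sG_i$ span a subalgebra $\vir(s)$ of $W$:
\[
(\ell_i)_\la\ell_j=(\d+2\la+s(i-j))\,\ell_{i+j}.
\]
It is simple only if $s\neq0$, because $\vir(0)$ maps onto $\vir$.

The elements $h_i=(i+\beta)T_i-(\d+s)G_i$ span a subalgebra $H(\beta,s)$:
\begin{equation}\label{eq.H}
(h_i)_\la h_j=\bigl((i+\beta)\d+(i+j+2\beta)\la+s(i-j)\bigr)h_{i+j}.
\end{equation}
Its derived algebra $H'(\beta,s)$ equals $H(\beta,s)$ if $2\beta\notin\ZZ$. Otherwise it is obtained by replacing $h_{-2\beta}$ with $(\d+2s)h_{-2\beta}$. For $\beta=1$ the $h_i$ with $i\geq-1$ span a perfect subalgebra $H^+(s)$. Families of this form appear in \cite{SY,Xu,XYL}.
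\end{example}

\subsection{Words and marks}

Let $L$ be a graded Lie conformal algebra. The operators $a_{(n)}\in\End_\kk L$ are called \emph{modes}. They span a Lie algebra $\g$ and generate a unital associative algebra $\A$. Let $\A_m$ be the span of the products of at most $m$ modes. Then $\gr\A$ is a commutative Poisson algebra.

A \emph{word} is a series
\[
X=a^1_{\la_1}\cdots a^m_{\la_m}\in\A[[\la_1,\dots,\la_m]]
\]
whose \emph{letters} $a^i\in L$ are homogeneous. Its degree is the sum of their degrees. Polynomials in $z_1,\dots,z_m$ act on such series by $z_i=\d/\d\la_i$. We also write $z_a$ for the derivative in the variable attached to a letter $a$. By the third axiom,
\begin{equation}\label{eq.comm}
[a_\la,b_\mu]=\sum_n\frac{\la^n}{n!}(a_{(n)}b)_{\la+\mu}.
\end{equation}
The sum is finite, so this series is killed by a power of $z_a-z_b$.

\begin{definition}
A \emph{marked word} is a word $X$ together with a point $c\in\kk^m$ at which every polynomial that kills $X$ vanishes. We call $c_i$ the \emph{mark} of the $i$-th letter.
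\end{definition}

By the Nullstellensatz, every non-zero word can be marked, and a polynomial that vanishes at all markings of $X$ has a power that kills $X$.

\begin{lemma}\label{marks}
The following operations turn a marked word into a marked word.
\begin{enumerate}
\item[(i)] Passing to a subword made of consecutive letters.
\item[(ii)] Interchanging two adjacent letters that have different marks.
\item[(iii)] Replacing a letter $a$, which is a $\kk[\d]$-combination of given Lie monomials, by the letters of a suitable one of them. The new letters all receive the mark of $a$, and they come in an order in which every submonomial occupies consecutive places.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and (ii) follows from \eqref{eq.comm}.

If $F$ kills $X$, then $F^2$ kills $\la_iX$. So in (iii) we may assume that $a$ is a monomial, and by induction that $a=b_{(n)}c$. Put $[b_\kappa,c_\la]$ in the place of $a$. This gives a series
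\[
Y=\sum_n\frac{\kappa^n}{n!}Y_n(\kappa+\la,\dots),
\]
where $Y_n$ is the word with the letter $b_{(n)}c$.

Suppose that $F$ kills $Y$, and let $F_0$ be obtained from $F$ by setting $z_b=z_c$. Take $\kappa$ and $\kappa+\la$ as independent variables. The highest power of $\kappa$ shows that $F_0$ kills the last non-zero $Y_n$. Repeating this for $F_0Y$, we find that a power of $F_0$ kills all $Y_n$. Hence $F$ vanishes at the point where $b$ and $c$ both have the mark of $a$. Since $Y$ is a difference of two words, this point is a marking of one of them.
\end{proof}

\subsection{Results used below}

The associative conformal algebra $\cend_d$ consists of the maps $v(\d)\mapsto w(\la,\d)v(\d+\la)$ on $\kk[\d]^d$, where $w$ is a polynomial matrix. Its subalgebras are the $\kk[\la]$-submodules closed under taking the coefficients in $\kappa$ of compositions $w_\kappa w'_{\la-\kappa}$. The next theorem was conjectured by Kac; see also \cite{BKL}.

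\begin{theorem}[\cite{Ko1}]\label{burnside}
Let $C\subset\cend_d$ be a subalgebra that preserves no non-zero proper submodule of $\kk[\d]^d$. Then one of the following holds:
\begin{itemize}
\item in a suitable basis, the matrices of $C$ do not depend on $\d$;
\item $C$ consists of all matrices $w(\la,\d)Q(\d+\la)$, for a fixed polynomial matrix $Q$ with $\det Q\neq0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{known}
(i) \cite{DK} The torsion of a Lie conformal algebra is central. A finite simple Lie conformal algebra is $\vir$, or $\cur\h$ with $\h$ simple and finite-dimensional.

(ii) \cite{M1,M2} A simple $\ZZ$-graded Lie algebra with components of bounded dimension is finite-dimensional, $\Der\kk[x,x^{-1}]$, or $\Der\kk[x]$.
\end{theorem}

We also use two standard facts. The $\rho\times\rho$ matrices over a commutative ring satisfy the standard identity $s_{2\rho}$ \cite{AL}. In a commutative $\kk$-algebra every minimal prime, and hence the nilradical, is stable under all derivations \cite[3.3.2]{Di}.

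\section{Simple algebras with a bounded grading}

From now on $L$ is as in Theorem~\ref{main} and is not finite. We fix a bound $\rho$ for the ranks and a finite set $S$ of homogeneous generators. After rescaling, the degrees that occur generate $\ZZ$. The algebra $L$ is perfect and centerless, so each $L_j$ is free. Both positive and negative degrees occur, since otherwise a tail of the grading would be a proper ideal.

\subsection{Current algebras}

\begin{lemma}\label{dich}
Let $L_j\neq0$. Either $L$ is a current algebra, or some $u\in\A$ of degree zero acts on $L_j$ as multiplication by a non-constant polynomial $p(\d)$.
\end{lemma}

\begin{proof}
In each word of degree zero put $\la_1=\la-\la_2-\dots-\la_m$, take the coefficients in $\la_2,\dots,\la_m$, and restrict them to $L_j$. These maps span a subalgebra $C$ of $\cend_d$, where $d=\rk L_j$. A $C$-stable submodule of $L_j$ is the $j$-th component of the ideal that it generates. So Theorem~\ref{burnside} applies. In its second case $C$ contains $p(\d+\la)$ for every multiple $p$ of $\det Q$, and we set $\la=0$ to get $u$.

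In the first case $L_j=\kk[\d]\otimes\h_j$, where $\h_j$ is stable under the elements of $\A$ of degree zero. Put $\h=\A\h_j$. Then $\kk[\d]\h$ is an ideal, so it equals $L$. Suppose that $\sum_n\d^nx_n=0$ with $x_n\in\h\cap L_i$. For any word $X$ of degree $j-i$, possibly empty, we get
\[
\sum_n(\d+\la_1+\dots+\la_m)^nXx_n=0,\qquad Xx_n\in\h_j[\la_1,\dots,\la_m].
\]
Hence $Xx_n=0$. So the ideal generated by $x_n$ misses $L_j$, and $x_n=0$. Thus $L=\kk[\d]\otimes\h$.

For $a,b\in\h$, both $a_\la b$ and $b_\la a$ lie in $\h[\la]$. By the second axiom they do not depend on $\la$. So $L=\cur\h$.
\end{proof}

If $L=\cur\h$ as above, then $\h$ is simple and graded with components of bounded dimension, and Theorem~\ref{known}(ii) applies. \emph{In the rest of this section $L$ is not a current algebra.} We fix $j_0$ with $L_{j_0}\neq0$, and the corresponding $u$ and $p(\d)$.

Let $\D$ be the algebra generated by $\A$ and $\d$. Then $L$ is an irreducible $\D$-module.

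\begin{lemma}\label{schur}
$\End_\D L=\kk$. Hence, for a vector space $E$, every $\D^{\otimes m}$-submodule of $E\otimes L^{\otimes m}$ has the form $E'\otimes L^{\otimes m}$.
\end{lemma}

\begin{proof}
The module $L$ is generated by one homogeneous element, so the division ring $\End_\D L$ is $\ZZ$-graded. It is therefore concentrated in degree zero. Let $\chi$ be an element of it. For $c\in\kk$ the map $\chi-c$ is zero or invertible, so its determinant on $L_{j_0}$ lies in $\kk$. Thus the characteristic polynomial of $\chi$ has coefficients in $\kk$, and $\chi$ equals one of its roots. The second statement follows from the density theorem.
\end{proof}

\subsection{Locality of the adjoint action}

We first bound the number of different marks in a word, and then show that this number is one.

\begin{proposition}\label{finmarks}
There is $m$ such that every marked word has fewer than $m$ different marks.
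\end{proposition}

\begin{proof}
\emph{Step 1. The map $U(\g)\to\A$ has a non-zero kernel.}

Take homogeneous $a,b$ with $a_\la b\neq0$. Since degrees of both signs occur, there are words of degree zero, with at least two letters and no zero letter, that begin with $a$ and with $b$. Let $X^1,X^3,\dots,X^{2\rho-1}$ be copies of the first and $X^2,X^4,\dots,X^{2\rho}$ copies of the second, all in disjoint sets of variables. Restrict each $X^k$ to the hyperplane where its variables add up to zero. Its coefficients are then $\kk[\d]$-linear on every $L_j$. So the coefficients of $s_{2\rho}(X^1,\dots,X^{2\rho})$, computed in $U(\g)$, lie in the kernel.

We have
\[
s_{2\rho}(x_1,\dots,x_{2\rho})=2^{-\rho}\sum_\sigma\operatorname{sgn}(\sigma)\,[x_{\sigma1},x_{\sigma2}]\cdots[x_{\sigma(2\rho-1)},x_{\sigma(2\rho)}].
\]
Hence the symbol of our series in $S(\g)$ is $\rho!$ times the Pfaffian of the matrix $(\{X^k,X^l\})$. We show that this Pfaffian is not zero.

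Give the variables generic values in $\kk$. A letter $c$ becomes an operator $c_\alpha\neq0$ on $L$, with $[\d,c_\alpha]=-\alpha c_\alpha$. Consider these operators together with the commutators of letters from different words. They are eigenvectors of $\ad\d$ with pairwise different eigenvalues, so the non-zero ones are linearly independent. The commutator of the first letters of $X^{2k-1}$ and $X^{2k}$ is non-zero. Choose a finite sum $\chi$ of matrix coefficients that equals $1$ on the letters and on these $\rho$ commutators, and $0$ on the other commutators. Extend $\chi$ to a character of $S(\g)$. It takes the Pfaffian to a polynomial whose value at the chosen point is $1$.

\emph{Step 2. A relation between fields.}

Let $w\neq0$ lie in the kernel, and let $m$ be its degree in $U(\g)$. Put $\Delta=\prod_{i<k}(z_i-z_k)$, and call a series in $\la_1,\dots,\la_m$ \emph{torsion} if a power of $\Delta$ kills it. Define
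\[
\ev(F\otimes c^1\otimes\dots\otimes c^m)=F(z)\,c^1_{\la_1}\cdots c^m_{\la_m}.
\]
Let $\R\subset\kk[z_1,\dots,z_m]\otimes L^{\otimes m}$ be the space of all $r$ for which $\ev r$ is torsion. We claim that $\R\neq0$.

For $f=\sum f_nt^n$ write $a(f)=\sum f_na_{(n)}$. By \eqref{eq.comm},
\begin{equation}\label{eq.mode}
[a(f),b_\la]=\sum_n\frac{f^{(n)}(z)}{n!}(a_{(n)}b)_\la .
\end{equation}
So for $y\in\g$ we have $[y,b_\la]=\ev(D_yb)$, where $D_yb\in\kk[z]\otimes L$ takes the value $yb$ at $z=0$.

Expand the equality $\ad b^1_{\la_1}\cdots\ad b^m_{\la_m}(w)=0$ in $\A$ by the Leibniz rule. A term in which two of the $b^i$ act on the same factor is torsion. The other terms come from the leading part $\sum y_1\cdots y_m$ of $w$, and their factors commute modulo torsion. Hence
\[
\sum\sum_\sigma D_{y_{\sigma1}}b^1\otimes\dots\otimes D_{y_{\sigma m}}b^m\in\R.
\]
At $z=0$ this is the symmetrized symbol of $w$ applied to $b^1\otimes\dots\otimes b^m$. Since $\g^{\otimes m}$ acts faithfully on $L^{\otimes m}$, it is non-zero for suitable $b^i$.

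\emph{Step 3. $\R$ contains $L^{\otimes m}$.}

Use a superscript $i$ for the action on the $i$-th factor of $L^{\otimes m}$, and put $\nabla_i=\d/\d z_i+\d^{\,i}$. Then $\ev(\nabla_ir)=-\la_i\ev r$, so $\R$ is stable under $\nabla_i$.

It is also stable under each $a^i_{(n)}$. Indeed, let $r\in\R$. By \eqref{eq.mode}, for a suitable $N$ the series
\[
[a(f),\ev r]=\sum_{i=1}^m\sum_{n<N}\frac{f^{(n)}(z_i)}{n!}\ev(a^i_{(n)}r)
\]
is torsion for every $f$. Take $f=1,t,\dots,t^{mN-1}$. The determinant of the resulting system is the confluent Vandermonde determinant $\pm\Delta^{N^2}$. So every $\ev(a^i_{(n)}r)$ is torsion.

Let $d$ be the least degree in $z$ of a non-zero element of $\R$. The leading parts of the elements of degree $d$ form, together with $0$, a $\D^{\otimes m}$-module. By Lemma~\ref{schur} there is a form $F\neq0$ of degree $d$ such that for each $c\in L^{\otimes m}$ there is an element
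\[
F\otimes c+P(c)+\cdots\in\R.
\]
Here $P(c)$ is the part of degree $d-1$. The element is unique by the choice of $d$. Therefore $P$ is linear, commutes with all modes, and satisfies
\[
P(\d^{\,i}c)-\d^{\,i}P(c)=\frac{\d F}{\d z_i}\otimes c.
\]

Suppose that $d>0$, and choose $i$ with $\d F/\d z_i\neq0$. Apply a functional on $\kk[z_1,\dots,z_m]$ that equals $1$ on $\d F/\d z_i$. In each factor other than the $i$-th, insert a vector and a covector that pair to $1$. We obtain $\theta\in\End_\kk L$ that commutes with $\A$ and has $[\theta,\d]=1$. The component of $\theta$ of degree zero has the same properties. On $L_{j_0}$ its commutator with $u$ is then $p'(\d)\neq0$, a contradiction. So $d=0$.

Thus every word with $m$ letters is torsion. By Lemma~\ref{marks}(i),(ii), a marked word with $m$ different marks would give one with exactly $m$ letters and $m$ different marks. This is impossible.
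\end{proof}

Let $r$ be the largest number of different marks in a marked word.

\begin{lemma}\label{nilp}
If $r\geq2$, there is no marked word $X_1X_2\cdots X_\rho$ in which every $X_k$ has degree zero and $r$ different marks.
\end{lemma}

\begin{proof}
Suppose that there is one. In each $X_k$ choose $r$ letters with different marks, and let $D_k$ be the discriminant of their variables $z_i$. For any $k,l$ consider the word $X_kX_l$, with disjoint sets of variables even if $k=l$. Take a marking of it at which $D_kD_l\neq0$. Each of the two chosen sets of letters then carries all the marks, so $D_k=D_l$ there. Hence there is $c\geq1$ such that
\begin{equation}\label{eq.disc}
D_k^cD_l^c(D_k-D_l)^c\,X_kX_l=0\qquad\text{for all }k,l.
\end{equation}

Put $Y_k=D_k^{2c}X_k$ and fix $j$. For each $k$ the series $X_k$ is polynomial on the finite module $L_j$, so $D_k^eX_k$ vanishes on $L_j$ for some $e$ independent of $k$.

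Consider a product $Y_{k_1}\cdots Y_{k_n}$, and call its discriminants $\eta_1,\dots,\eta_n$. On $L_j$, the series $(\eta_1\cdots\eta_n)^cX_{k_1}\cdots X_{k_n}$ is killed by $\eta_n^e$ and, by \eqref{eq.disc}, by all $(\eta_i-\eta_{i+1})^c$. So it is killed by every form in the $\eta_i$ of degree greater than $(n-1)(c-1)+e-1$. For $n\geq e$ the form $(\eta_1\cdots\eta_n)^c$ is one of these. Hence all products of $e$ of the $Y_k$ vanish on $L_j$.

Let $K_n\subset L_j$ be the common kernel of the products of $n$ of the $Y_k$. The discriminants commute with multiplication by the sum $\la$ of all the variables. So any such product $Y$ satisfies $Yf(\d)=f(\d+\la)Y$. It follows that $K_n$ is a submodule and that $L_j/K_n$ is torsion-free.

The chain $0=K_0\subset K_1\subset\cdots$ reaches $L_j$, and it stops as soon as two consecutive terms agree. Each strict inclusion raises the rank, so $K_\rho=L_j$. This holds for all $j$. Therefore $(D_1\cdots D_\rho)^{2c}$ kills $X_1\cdots X_\rho$. But it does not vanish at the given marking.
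\end{proof}

\begin{proposition}\label{local}
For all $a,b\in L$, the product $a_\la b_\mu$ is killed by a power of $z_a-z_b$.
\end{proposition}

\begin{proof}
We must show that $r=1$. Assuming $r\geq2$, we construct a word that Lemma~\ref{nilp} forbids.

Take a marked word with $r$ letters $a^1,\dots,a^r$ and $r$ different marks. Let $g\geq1$ bound the absolute values of the degrees of these letters and of the elements of $S$. Put
\[
M=\rho(2g+1),\qquad B=(M+1)(r+2)g.
\]
Since $L$ is not finite, there is a non-zero monomial $b$ in $S$ with $|\deg b|\geq2(B+g)$.

Each $a^l$ lies in the ideal generated by $b$. By Lemma~\ref{marks}(iii) we may replace $a^l$ by a word $w_l$ in $S$, of degree $\deg a^l$, which has a subword of degree $\deg b$. Some initial subword of $w_l$ then has degree at least $B+g$ in absolute value. So $w_l$ can be cut into two parts, one of degree at least $B$ and one of degree at most $-B$.

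Let $v_1$ be the part of $w_1$ of positive degree. For $l\geq2$ let $v_l$ be the part of $w_l$ of negative degree. Each $v_l$ has at least $M$ letters. The unused parts can be moved to the two ends of the word and deleted, so every shuffle of $v_1,\dots,v_r$ is a marked word.

We build the beginning of a shuffle in $M$ rounds. In each round we first take the next letter of every $v_l$. If the total degree of all letters taken so far exceeds $g$, we go on taking letters of $v_2$ until it no longer does. If it is below $-g$, we use $v_1$ in the same way. So each round ends with a total in $[-g,g]$. A round changes the degree of the remaining part of $v_1$ or $v_2$ by at most $(r+2)g$. By the choice of $B$, enough letters always remain.

Among the $M+1$ totals, the initial $0$ included, some value occurs $\rho+1$ times. Cutting at these places gives $\rho$ consecutive subwords of degree zero, each containing all $r$ marks. This contradicts Lemma~\ref{nilp}.
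\end{proof}

Call $a$ and $b$ \emph{$N$-local} if $(z_a-z_b)^N$ kills both $a_\la b_\mu$ and $b_\mu a_\la$. The Jacobi identity lets us choose $N$ uniformly.

\begin{lemma}\label{uniform}
There are a graded subspace $V\subset L$ with $\kk[\d]V=L$ and a number $N$ such that any two elements of $V$ are $N$-local.
\end{lemma}

\begin{proof}
Let $V$ be spanned by the elements $a_{(m)}x_{(n)}b$ with $a,b\in S$ and $x\in L$. Since $L$ is perfect and generated by $S$, we have $\kk[\d]V=L$. By Proposition~\ref{local} it suffices to prove the following claim, and to apply it first to $e\in S$ and then to $e\in V$.

\emph{If the elements of $S$ are $N$-local with each other and with $e$, then every element of $V$ is $3N$-local with $e$.}

Put
\[
Z=[a_\kappa,[x_\nu,b_\la]]=(a_\kappa x_\nu b)_{\kappa+\nu+\la}=-(a_\kappa b_\la x)_{\kappa+\nu+\la}.
\]
By the middle expression, it is enough to show that $(z_b-z_e)^{3N}$ kills $Ze_\mu$ and $e_\mu Z$. By the last expression, $(z_a-z_b)^N$ kills $Z$. For the same reason $(z_b-z_e)^N$ kills $[b_\la,[e_\mu,x_\nu]]$.

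We now omit the variables and write products of fields as words. Expanding the last commutator gives
\[
(z_b-z_e)^N(bxe+exb)=0.
\]
Multiply this by $a$ on the left. Since $(z_a-z_e)^N$ kills $aexb$, the polynomial $G=(z_a-z_e)^N(z_b-z_e)^N$ kills $abxe$. It also kills the other three terms of $Ze$, because they end in $ae$ or $be$. So $G$ kills $Ze$, and symmetrically it kills $eZ$. Finally, $(z_b-z_e)^{3N}$ lies in the ideal generated by $G$ and $(z_a-z_b)^N$.
\end{proof}

We fix such $V$ and $N$. The modes of the elements of $V$ span $\g$.

\subsection{The graded algebra of $\A$}

\begin{lemma}\label{lower}
If $u^n\in\A_m$, then $(m+1)N>n$.
\end{lemma}

\begin{proof}
Since $L$ is perfect and centerless, there are homogeneous $e,e'\in V$ and $x\in L$ with $e_\la x\in L_{j_0}[\la]$ and $e'_\mu e_\la x\neq0$. Then
\[
e'_\mu u^ne_\la x=p(\d+\mu)^ne'_\mu e_\la x.
\]
For fixed $\la+\mu$ this has degree at least $n$ in $\mu$, so $(z_{e'}-z_e)^n$ does not kill it. On the other hand, let $y^1,\dots,y^k\in V$ with $k\leq m$. Adjacent letters of $e'y^1\cdots y^ke$ are $N$-local, so this word is killed by $(z_{e'}-z_e)^{(m+1)N}$. The same then holds for $e'_\mu\A_me_\la$.
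\end{proof}

\begin{lemma}\label{fg}
The Lie algebra $\g$ is finitely generated.
\end{lemma}

\begin{proof}
Write each element of $S$ as a $\kk[\d]$-combination of monomials in $S$ of length at least two. Adjoin these monomials and all their submonomials to $S$. We get a finite set $S'$, each element of which is a $\kk[\d]$-combination of products $b_{(k)}c$ with $b,c\in S'$. Choose $K$ such that these products vanish for $k\geq K$.

Apply $z_b^iz_c^{n-i}(z_b-z_c)^k$ to \eqref{eq.comm} for the pair $b,c$, with $i=\lfloor n/2\rfloor$, and set the variables to zero. The right side becomes $(b_{(k)}c)_{(n)}$ plus multiples of $(b_{(k+l)}c)_{(n-l)}$ with $l\geq1$. By descending induction on $k$, the mode $(b_{(k)}c)_{(n)}$ is a combination of commutators of modes of $b$ and $c$ with indices at most $n/2+K+1$. So for large $n$ the $n$-th modes of $S'$ are generated by modes of $S'$ with smaller indices. The modes of $S'$ generate $\g$.
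\end{proof}

\begin{proposition}\label{nonnil}
Some element of $\g$ has a non-nilpotent image in $\A_1/\A_0\subset\gr\A$.
\end{proposition}

\begin{proof}
Suppose not. Let $\f$ be the free Lie algebra on a finite generating set $Y$ of $\g$, graded by length. Let $\A(m,\ell)\subset\A_m$ be spanned by the images of the products of at most $m$ homogeneous elements of $\f$ of total length at most $\ell$. By assumption there are $e$ and $c$ such that
\begin{equation}\label{eq.nil}
y^e\in\A(e-1,e+c)\qquad\text{for all }y\in Y.
\end{equation}

Let $J\subset S(\f)$ be the ideal generated by all $\ad f_1\cdots\ad f_k(y^e)$, where $k\geq0$, $f_i\in\f$ and $y\in Y$. It is graded by the number of factors and by length. Its radical is stable under $\ad\f$ and contains $Y$, so it contains $\f$.

Fix $K$. In a product of $m$ elements of $\f$ of total length at most $Km$, at least $m/2$ factors have length at most $2K$. These factors lie in a fixed finite-dimensional space of elements that are nilpotent modulo $J$. So there is $m_0=m_0(K)$ such that the product lies in $J$ when $m\geq m_0$.

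Such a product is a sum of terms $h\cdot\ad f_1\cdots\ad f_k(y^e)$, all with the same number of factors and the same length as the product. Lift these terms to $U(\f)$ and use \eqref{eq.nil} once in each. This gives
\[
\A(m,\ell)\subset\A(m-1,\ell+c)\qquad\text{if }m\geq m_0\text{ and }\ell\leq Km.
\]

Let $u\in\A(\ell_0,\ell_0)$, so that $u^n\in\A(n\ell_0,n\ell_0)$. Apply the last inclusion as many times as possible. There are at most $n\ell_0$ steps, so the length never exceeds $(1+c)n\ell_0$. We obtain $u^n\in\A_m$ with
\[
m\leq\max\bigl(m_0,\;(1+c)n\ell_0/K\bigr).
\]
For $K>(1+c)\ell_0N$ and large $n$ this contradicts Lemma~\ref{lower}.
\end{proof}

\subsection{Embedding into $W$}\label{sub.emb}

Choose a minimal prime of $\gr\A$ that does not contain the image of $\g$. It is a Poisson ideal. Let $\FF$ be the algebraic closure of the field of fractions of the quotient; the Poisson bracket extends to $\FF$. Let $\bar a_\la\in\FF[[\la]]$ be the image of $a_\la$. The set of $a$ with $\bar a_\la=0$ is a proper ideal of $L$, so it is zero.

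For non-zero $a,b$, a power of $z_a-z_b$ kills $\bar a_\la\bar b_\mu$. Hence it lies in the ideal of $\FF[z_a,z_b]$ generated by the annihilators of $\bar a_\la$ and $\bar b_\mu$. These annihilators are therefore non-zero, and all their roots coincide. So there is one $\tau\in\FF$ such that
\[
\bar a_\la=e^{\la\tau}f_a(\la),\qquad f_a\in\FF[\la],
\]
for all $a\in L$. We have $f_{\d a}=-\la f_a$. For $y\in V$ we have $\deg f_y<N$, since $y$ is $N$-local with itself.

Define $\xi_{a,\la}$ by $\{\bar a_\la,g\}=e^{\la\tau}\xi_{a,\la}(g)$. It is a polynomial in $\la$ whose coefficients are derivations of $\FF$. By \eqref{eq.comm},
\begin{equation}\label{eq.star}
f_{a_\la b}(\la+\mu)=\bigl(\xi_{a,\la}+\mu\,\xi_{a,\la}(\tau)\bigr)f_b(\mu).
\end{equation}

Let $\Lambda_j\subset\FF$ consist of $0$ and the leading coefficients of the $f_b$ with $b\in L_j$. Let $M_j$ be the $\kk$-span of all coefficients of these $f_b$. Then $\Lambda_j$ is a $\kk$-subspace. Elements with linearly independent leading coefficients are independent over $\kk[\d]$, so $\dim\Lambda_j\leq\rho$. Filtering by degree gives $\dim(V\cap L_j)\leq N\rho$. Hence
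\begin{equation}\label{eq.M}
\dim M_j\leq N^2\rho\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{X}
There is a non-zero $X\in\FF$ such that $\xi_{a,\la}(\tau)=q_a(\la)X^i$, with $q_a\in\kk[\la]$, for all $i$ and all $a\in L_i$. Moreover, $q_a\neq0$ for some $a$ of non-zero degree.
\end{lemma}

\begin{proof}
Let $\OO_i=\{g\in\FF\mid g\Lambda_j\subset\Lambda_{i+j}\text{ for all }j\}$. Then $\OO_i\OO_k\subset\OO_{i+k}$ and $\dim\OO_i\leq\rho$. If $g,h\in\OO_i$ are non-zero, the $\rho+1$ elements $g^kh^{\rho-k}$ of $\OO_{\rho i}$ are linearly dependent, so $g/h\in\kk$. Thus $\dim\OO_i\leq1$ and $\OO_0=\kk$. By \eqref{eq.star}, $\xi_{a,\alpha}(\tau)\in\OO_i$ for $a\in L_i$ and $\alpha\in\kk$.

Suppose that $\xi_{a,\la}(\tau)=0$ for all $a$ of non-zero degree. Then $\{\bar b_\mu,\tau\}\in\kk[\tau][[\mu]]$ for all $b\in L$. By the Jacobi identity, the elements $a$ with $\{\bar a_\la,\tau\}=0$ form an ideal, which must be $L$. Now \eqref{eq.star} shows that no mode raises the degree of $f_b$. But $u$ multiplies $f_b(\mu)$ by $p(-\mu)$ for $b\in L_{j_0}$. This is a contradiction.

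So there are $k\neq0$ and a non-zero $g\in\OO_k$. Choose $X$ with $X^k=g$. For a non-zero $h\in\OO_i$ we have $h^k/g^i\in\kk$. This follows from $\dim\OO_{\pm ik}\leq1$ when $i$ and $k$ have the same sign, and from $\OO_0=\kk$ otherwise. Hence $\OO_i\subset\kk X^i$.
\end{proof}

For $a\in L_i$ define $p_a\in\FF[\la]$ by $\xi_{a,\la}(X)=p_a(\la)X^{i+1}$. The point is that $p_a$, like $q_a$, has constant coefficients.

\begin{lemma}\label{const}
Let $a\in L_i$ and $\alpha\in\kk$, with $i\neq0$ and $q_a(\alpha)\neq0$. Then $p_a(\alpha)\in\kk$.
\end{lemma}

\begin{proof}
Put $q=q_a(\alpha)$, $w=ip_a(\alpha)+\alpha q$ and $E=X^{-i}\xi_{a,\alpha}$. Take a non-zero $b\in L_j$, and let
\[
b_n=(a_\alpha)^nb\in L_{j+ni},\qquad g_n(\mu)=X^{-ni}f_{b_n}(\mu+n\alpha).
\]
By \eqref{eq.star}, $g_{n+1}=(q\mu+nw+E)g_n$. Write
\[
g_n=q^n\sum_{k\geq0}g_{n,k}\,\mu^{n+d-k},\qquad d=\deg f_b .
\]
Then $g_{n,0}=g$ is the leading coefficient of $f_b$, and
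\[
g_{n+1,k}=g_{n,k}+q^{-1}(nw+E)g_{n,k-1}.
\]
By induction on $k$, the element $g_{n,k}$ is a polynomial in $n$ of degree at most $2k$, and its coefficient at $n^{2k}$ is $(w/2q)^kg/k!$.

For fixed $n$, all the $g_{n,k}$ lie in $X^{-ni}M_{j+ni}$. Put $K=N^2\rho$. By \eqref{eq.M}, the exterior product $g_{n,0}\wedge\dots\wedge g_{n,K}$, taken over $\kk$, vanishes for all $n\geq0$. Its top coefficient in $n$ gives
\[
g\wedge wg\wedge\dots\wedge w^Kg=0.
\]
So $w$ is algebraic over $\kk$, that is, $w\in\kk$.
\end{proof}

\begin{theorem}\label{embed}
An infinite simple finitely generated Lie conformal algebra with a bounded grading is either a current algebra or a graded subalgebra of $W$. In the second case it contains an element of non-zero degree whose vector $(p,q)$ has $q\neq0$.
\end{theorem}

\begin{proof}
Let $a\in L_i$ and $b\in L_j$. We evaluate $p_a,q_a$ at $\la$ and $p_b,q_b$ at $\mu$. Then
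\[
\{\bar a_\la,\,e^{\mu\tau}X^j\}=(jp_a+\mu q_a)\,e^{(\la+\mu)\tau}X^{i+j}.
\]
The Jacobi identity for $\bar a_\la,\bar b_\mu,\tau$ now gives
\begin{equation}\label{eq.q}
q_{a_\la b}(\la+\mu)=(jp_a+\mu q_a)q_b-(ip_b+\la q_b)q_a .
\end{equation}
By Lemma~\ref{X} we can choose $b$ and a value of $\mu$ in $\kk$ with $jq_b\neq0$. By Lemma~\ref{const}, $p_b\in\kk$ at this value. Then \eqref{eq.q} shows that $p_a\in\kk[\la]$ for every homogeneous $a$.

With this known, the Jacobi identity for $\bar a_\la,\bar b_\mu,X$ gives, for all $a$ and $b$,
\[
p_{a_\la b}(\la+\mu)=(jp_a+\mu q_a)p_b-(ip_b+\la q_b)p_a .
\]
These two formulas are the components of \eqref{eq.W}. So $a\mapsto(p_a,q_a)$ is a graded homomorphism $L\to W$. It is non-zero, hence injective.
\end{proof}

\section{Simple graded subalgebras of $W$}

Let $L\subset W$ be as in Theorem~\ref{embed}. We use three sets of degrees, $R\subset\Sigma\subset\Gamma$:
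\begin{itemize}
\item $\Gamma$ is the set of $i$ with $L_i\neq0$;
\item $\Sigma$ is the set of $i$ for which $L_i$ has an element with $q\neq0$;
\item $R$ is the set of $i$ with $\rk L_i=2$.
\end{itemize}
Recall that $\Gamma$ generates $\ZZ$ and has elements of both signs, and that $\Sigma$ has a non-zero element.

For a subalgebra $K\subset W$, let $\bar K$ be the set of $x\in W$ such that $f(\d)x\in K$ for some $f\neq0$.

\begin{lemma}\label{sat}
$[\bar K,\bar K]\subset K$. Hence, if $\bar L=\bar K$, then $L=[K,K]$.
\end{lemma}

\begin{proof}
Let $f(\d)x$ and $g(\d)y$ lie in $K$. Then $f(-\la)g(\d+\la)\,x_\la y\in K[\la]$. The leading coefficient in $\la$ of this factor is a non-zero scalar, so $x_\la y\in K[\la]$. If $\bar L=\bar K$, we get $L=[L,L]\subset K$, and then $L\subset[K,K]\subset[\bar L,\bar L]\subset L$.
\end{proof}

\begin{proposition}\label{ranktwo}
If $R$ is not empty, then $L\cong W$ or $L\cong W^+$.
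\end{proposition}

\begin{proof}
Let $i\in R$, and let $v'=(p',q')$ be the vector of a non-zero element of $L_j$. As a linear function of $v$, the expression \eqref{eq.W} has determinant
\[
-(ip'+\la q')\bigl((j-i)p'+(\mu-\la)q'\bigr).
\]
This is a non-zero polynomial if $q'\neq0$ or $i\notin\{0,j\}$. Hence
\begin{equation}\label{eq.R}
R+\Sigma\subset R,\qquad i+j\in R\quad\text{for }j\in\Gamma,\ i\in R\setminus\{0,j\}.
\end{equation}

Suppose that $\Sigma$ has elements of both signs. The semigroup it generates is then a group $m\ZZ$, so $R=m\ZZ$. By \eqref{eq.R}, $\Gamma\subset m\ZZ$. So $m=1$ and $\bar L=W$.

Otherwise we may assume that $\Sigma\subset\ZZ_{\geq0}$, reversing the grading if necessary. Then $R$ has positive elements. Let $-m\in\Gamma$ be negative. By \eqref{eq.R} we can subtract $m$ from any positive element of $R$ and stay in $R$. It follows that $R=m\ZZ_{\geq0}$, and so $-m$ is the only negative element of $\Gamma$. Again $\Gamma\subset m\ZZ$, so $m=1$. Since $-1\notin\Sigma$, we have $\bar L=W^+$.

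In both cases Lemma~\ref{sat} finishes the proof.
\end{proof}

Now suppose that all ranks are at most one. To a vector $v(\la)$ of degree $i$ we attach
\[
\phi(\la)=\bigl(\pair{\gamma}{v(\la)},\,v(\la)\bigr)\in\kk[\la]^3,\qquad\gamma=(i,\la).
\]
By \eqref{eq.W}, the triple attached to $a_\la b$ is
\begin{equation}\label{eq.phi}
\pair{\gamma'}{v(\la)}\,\phi'(\mu)-\pair{\gamma}{v'(\mu)}\,\phi(\la).
\end{equation}

\begin{lemma}\label{psi}
There is a non-zero linear functional $\psi$ on $\kk^3$ that kills the triples of all homogeneous elements of $L$.
\end{lemma}

\begin{proof}
Fix $i\in\Sigma\setminus\{0\}$ and a non-zero $a\in L_i$, with vector $v=(p,q)$ and triple $\phi$. We first find $\psi$ that kills $\phi$.

By \eqref{eq.phi}, the triple of $a_\la a_\la a$ at $2\la+\mu$ is a combination of $\phi(\la)$ and $\phi(\mu)$. The coefficient of $\phi(\mu)$ is
\[
\bigl(2ip(\la)+(\la+\mu)q(\la)\bigr)\bigl(ip(\la)+\mu q(\la)\bigr).
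\]
Choose $c\in\kk$ such that this is not identically zero on the line $2\la+\mu=c$. Let $P\in\kk^3$ be the value at $c$ of the triple of a generator of $L_{3i}$, or $0$ if $L_{3i}=0$. For all but finitely many $\la\in\kk$, the vector $\phi(c-2\la)$ lies in the span of $\phi(\la)$ and $P$. Follow an infinite orbit of $\la\mapsto c-2\la$, starting beyond the exceptional values. Then $\phi$ takes values in one plane at infinitely many points. So some $\psi\neq0$ kills $\phi$ identically.

Suppose that $\psi$ does not kill $L_j$. By \eqref{eq.phi} it then kills none of the $L_{j+ni}$, $n\geq0$. For such degrees let $v_j=(p_j,q_j)$ be the rational multiple of a generator of $L_j$ on which $\psi$ equals $1$. Dividing \eqref{eq.W} by $\pair{\gamma'}{v(\la)}$ gives
\begin{equation}\label{eq.rec}
v_{j+i}(\la+\mu)=v_j(\mu)-\frac{ip_j(\mu)+\la q_j(\mu)}{jp(\la)+\mu q(\la)}\,v(\la).
\end{equation}
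This does not change when $v$ is multiplied by a scalar function. Since $q\neq0$, there are two cases.

\emph{Case 1: $\psi=p-sq$ for some $s$.} We may take $v=(s,1)$, and $p_j=1+sq_j$. The second component of \eqref{eq.rec} reads
\[
q_{j+i}(\la+\mu)=q_j(\mu)-\frac{i+(is+\la)q_j(\mu)}{js+\mu}.
\]
The right side is affine in $\la$. So $q_{j+i}$ is an affine function, say of slope $A$, and $q_j(\mu)=-A(js+\mu)$. But then the right side has a pole at $\mu=-js$, because $i\neq0$. This is a contradiction.

\emph{Case 2: $\psi=\pair{\gamma+(\beta,-s)}{v}$ for some $\beta,s$.} We may take $v=(s-\la,\,i+\beta)$, and $i+\beta\neq0$. The denominator in \eqref{eq.rec} is $j(s-\la)+(i+\beta)\mu$. Go far enough along the progression that $j\neq0$ and $j\neq-i-\beta$ from then on.

The zero line of the denominator is then not of the form $\mu=\mathrm{const}$ or $\la+\mu=\mathrm{const}$. So the fraction in \eqref{eq.rec} has no pole along it. Numerator and denominator are affine in $\la$, hence the fraction equals $\kappa=-q_j(\mu)/j$. Thus
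\begin{gather*}
ip_j(\mu)=\kappa\bigl(js+(i+\beta)\mu\bigr),\\
q_{j+i}(\la+\mu)=\frac{j+i+\beta}{j}\,q_j(\mu),\qquad p_{j+i}(\la+\mu)=p_j(\mu)+\kappa(\la-s).
\end{gather*}
The second equation shows that $\kappa$ is a constant, and $\kappa\neq0$ because $v_j\neq0$. By the third equation $p_j$ has slope $\kappa$, and by the first it has slope $\kappa(i+\beta)/i$. So $\beta=0$, and then $\kappa$ is the same along the whole progression. Now the condition $\psi=1$ on $v_j$ becomes
\[
\kappa sj(j+i)/i=1.
\]
This cannot hold for infinitely many $j$.
\end{proof}

\begin{proposition}\label{rankone}
If $R$ is empty, then $L$ is isomorphic to $\vir(s)$ with $s\neq0$, to $H'(\beta,s)$, or to $H^+(s)$.
\end{proposition}

\begin{proof}
In Case 1 above, $\bar L_j=\kk[\d]\ell_j$ for $j\in\Gamma$. Since $(\ell_i)_\la\ell_j\neq0$, the set $\Gamma$ is closed under addition. So $\Gamma=\ZZ$, and $L=\vir(s)$ by Lemma~\ref{sat}.

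In Case 2, $L_j$ and $\kk[\d]h_j$ have the same saturation for $j\in\Gamma$. By \eqref{eq.H}, $\Gamma$ is stable under adding any of its elements other than $-\beta$. If it has both a positive and a negative element different from $-\beta$, then $\Gamma=\ZZ$, and $L=H'(\beta,s)$ by Lemma~\ref{sat}.

Otherwise, after reversing the grading if necessary, $-\beta$ is the only negative element of $\Gamma$. We can then subtract $\beta$ from any positive element of $\Gamma$ and stay in $\Gamma$. Hence $\Gamma=\{-\beta,0,\beta,2\beta,\dots\}$. So $\beta=1$ and $L=H^+(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Finite algebras are covered by Theorem~\ref{known}(i), and current algebras by Lemma~\ref{dich} and Theorem~\ref{known}(ii). The remaining ones are given by Theorem~\ref{embed} and Propositions~\ref{ranktwo} and~\ref{rankone}.

It remains to check that the listed algebras are simple. This is standard for $\vir$ and for current algebras. Let $K$ be one of the others. It is perfect. By Example~\ref{ex.sub} and the determinant in Proposition~\ref{ranktwo}, a non-zero graded ideal of $K$ has the same rank as $K$ in every degree. So it equals $K$ by Lemma~\ref{sat}. In $W$ and $W^+$ the mode $(G_0)_{(0)}$ acts on the $j$-th component as $j$, so all ideals are graded.

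In the other cases let $I\neq0$ be an ideal, and let $m$ be the least difference between the highest and the lowest degree of a non-zero element of $I$. If $m=0$, then $I$ contains a non-zero graded ideal. Suppose that $m>0$. The lowest components of the elements $x_j+\dots+x_{j+m}\in I$ form a non-zero graded ideal, hence all of $K$. So $x_j\mapsto x_{j+m}$ is a well-defined injective $\kk[\d]$-linear map that commutes with all modes.

For large $j$ this map is given on basis elements by a polynomial $g(\d)\neq0$. Applying a generator of $K_0$ gives
\[
g(\d)\,c_j=c_{j+m}\,g(\d+\la),
\]
where $c_j=\d+2\la-sj$ for $\vir(s)$, and $c_j=\beta\d+(j+2\beta)\la-sj$ in the Hamiltonian cases. Comparing degrees in $\la$ shows that $g$ is constant. Then $c_j=c_{j+m}$, which is false.
\end{proof}

\begin{remark}
The theorem shows that the ranks of the components of an infinite non-current algebra are at most two. Rank two occurs only for $W$ and $W^+$.
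\end{remark}

\end{document}
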